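\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}

\title[Subconvexity for Quadratic Central Characters]{Toric Positivity in Spectral Reciprocity and Subconvexity for Quadratic Central Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_{2}/\Q$ whose central character is quadratic. We prove
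\begin{align*}
L(1/2,\pi)\ll_{\varepsilon}C(\pi)^{\frac14-\frac1{48}+\varepsilon},
\end{align*}
uniformly in the level, the central character and the Archimedean parameters. The previous saving was $1/80$. The proof uses no subconvex bound for twists by the central character. Instead, two of the four $L$-values in the dual moment of Yang's symmetric reciprocity formula are treated as a positive measure, whose mass is bounded by a relative trace formula. This transfers the problem to self-dual forms of square level, for which the Weyl bound is known. The method does not reach central characters of higher order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a unitary cuspidal representation $\pi$ of $\mathrm{GL}_2$ with analytic conductor $C(\pi)$, one seeks bounds of the form
\begin{align*}
L(1/2,\pi)\ll_{\varepsilon}C(\pi)^{\frac14-\delta+\varepsilon}
\end{align*}
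with $\delta>0$ as large as possible. Michel and Venkatesh \cite{MV10} showed that one positive $\delta$ serves for all $\pi$. The known savings are smallest when the conductor of the central character $\omega$ is comparable to $C(\pi)$. The classical example is a form of prime level $q$ whose nebentypus is the Legendre symbol.

The source of the difficulty is visible in the symmetric spectral reciprocity of Yang \cite{Yan26}. That formula converts a fourth moment containing $\pi$, twisted by the Hecke eigenvalue at $n$, into a dual moment
\begin{equation}\label{dual}
\sum_{\sigma\ \text{of level}\ n}L(1/2,\sigma)^{3}L(1/2,\sigma\times\overline{\omega})
\end{equation}
over representations of $\mathrm{PGL}_2$. Following the pattern of \cite{DFI02,BHM07,BK19a}, the saving in \cite{Yan26} is drawn from a subconvex bound for the last factor in the conductor of $\omega$.

We show that for quadratic $\omega$ the saving can be drawn from the \emph{untwisted} factors, in the level of $\sigma$. The product $L(1/2,\sigma)L(1/2,\sigma\times\omega)$ is then the square of a toric period, and its absolute values can be summed. The remaining factor $L(1/2,\sigma)^2$ satisfies the Weyl bound at square levels, which are the levels that dominate after amplification. This gives $\delta=1/48$ over $\Q$.

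\subsection{The Dual Moment}
Let $\mathcal{G}(N)$ be the set of cuspidal and unitary Eisenstein representations $\sigma$ of $\mathrm{PGL}_2/\Q$ that have conductor exactly $N$ and are unramified at infinity. Write $\sigma_\infty=|\cdot|^{\nu}\boxplus|\cdot|^{-\nu}$ with $\nu=\nu_\sigma$. Let $d\sigma$ be the measure giving mass $L(1,\sigma,\Ad)^{-1}$ to each cuspidal $\sigma$, and equal to $|L(1+2it,\mu^2)|^{-2}dt$ on each family $\mu|\cdot|^{it}\boxplus\overline{\mu}|\cdot|^{-it}$, where $\mu$ is an even primitive Dirichlet character. Put
\begin{align*}
\mathcal{M}^{*}(N):=\int_{\mathcal{G}(N)}e^{-\frac{\pi}{2}|\nu_\sigma|}|L(1/2,\sigma)|^{3}|L(1/2,\sigma\times\omega)|\,d\sigma,\qquad
\mathcal{M}(n):=\sum_{N\mid n}\mathcal{M}^{*}(N).
\end{align*}

\begin{thmx}\label{thmA}
Let $\omega\neq\mathbf{1}$ be a quadratic character of conductor $D$.
\begin{enumerate}
\item[(i)] For every $n$ coprime to $D$,
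\begin{align*}
\mathcal{M}(n)\ll_\varepsilon (nD)^{\varepsilon}\,n^{\frac12}\big(n+D^{\frac12}\big).
\end{align*}
\item[(ii)] Let $n=p_1^2p_2^2$, where $p_1<p_2\leq 2p_1$ are primes not dividing $2D$. Then
\begin{align*}
\mathcal{M}(n)\ll_\varepsilon (nD)^{\varepsilon}\,n^{\frac13}\big(n+D^{\frac12}\big).
\end{align*}
\item[(iii)] For $Q\geq1$,
\begin{align*}
\sum_{\substack{N\leq Q,\ (N,D)=1\\ N\ \mathrm{squarefree}}}\mathcal{M}^{*}(N)\ll_\varepsilon (QD)^{\varepsilon}\big(Q^{2}+Q^{\frac54}D^{\frac12}\big).
\end{align*}
\end{enumerate}
\end{thmx}

\subsection{Applications to the Subconvexity Problem}
Let $0\leq\vartheta\leq 7/64$ be an admissible exponent towards the Ramanujan conjecture. The value $7/64$ is known to be admissible \cite{KS03}.

\begin{thmx}\label{thmB}
Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_2/\Q$ whose central character $\omega$ satisfies $\omega^2=\mathbf{1}$. Let $D$ be the conductor of $\omega$. Then
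\begin{equation}\label{hybrid}
L(1/2,\pi)\ll_\varepsilon C(\pi)^{\frac{23}{104}+\frac{3\vartheta}{52}+\varepsilon}D^{-\frac{3\vartheta}{52}}+C(\pi)^{\frac18+\frac{\vartheta}{4}+\varepsilon}D^{\frac5{48}-\frac{\vartheta}{4}}.
\end{equation}
\end{thmx}

\begin{cor}[Uniform Subconvexity]\label{cor}
For $\pi$ as in Theorem \ref{thmB},
\begin{equation}\label{uniform}
L(1/2,\pi)\ll_\varepsilon C(\pi)^{\frac14-\frac1{48}+\varepsilon}.
\end{equation}
\end{cor}

For comparison, Duke, Friedlander and Iwaniec \cite{DFI02} obtained the first saving for primitive nebentypus. Blomer, Harcos and Michel \cite{BHM07} obtained $1/1889$, and Blomer and Khan \cite{BK19a} obtained $1/128$ at prime level. Over any number field, Yang \cite{Yan26} obtained $1/120$ in general and $1/80$ for quadratic $\omega$.

Over $\Q$, the bound \eqref{uniform} improves the last of these. It also exceeds the saving $1/72$ for $D\asymp C(\pi)$ that is derived in \cite[\S10]{Yan26} from a hypothetical optimal fifth moment.

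\subsection{Positivity vs.\ Hybrid Subconvexity}
Suppose that $D\asymp C(\pi)$, and normalize the fourth moment to have size $1$. Its twist at $n$ is then bounded by $n^{-1/2}$ plus essentially $(nD)^{-1/2}\mathcal{M}(n)$.

For $n\leq D^{1/2}$, part (i) of Theorem \ref{thmA} bounds the second quantity by $1$. Its proof uses only the convexity bound for $L(1/2,\sigma)$, so any saving in the level of $\sigma$ becomes a saving for $\pi$. At square levels $n\asymp D^{1/2}$, the Weyl bound of Petrow--Young \cite{PY20} and Hu--Petrow--Young \cite{HPY25} saves $n^{1/6}=D^{1/12}$. The fourth root of this is the saving in \eqref{uniform}.

The importance of square levels in this problem was pointed out in \cite{Yan26}. The first moment of $L(1/2,\sigma)L(1/2,\sigma\times\omega)$ is of a familiar kind. It was treated for holomorphic forms in \cite{MR12,FW09}, and for Maass forms of prime level in \cite{LMY13}. We prove the version needed here, at all levels coprime to $D$, with Jacquet's relative trace formula \cite{Jac86}. Our contribution is its use as a measure inside \eqref{dual}.

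If the eigenvalues $\lambda_\pi(p^2)$ are mostly small, the amplifier produces squarefree levels, where no Weyl bound is known. These levels are dense, and part (iii) treats them on average. It rests on Young's large sieve for rational numbers \cite{You22}, which we transfer to cusp forms by the classical device of Poincar\'e series.

\subsection{Limitations}
The natural goal is to obtain, for every central character, the saving $(1-2\vartheta)/24$ that is known for fixed central character \cite{BK19,Yan26}. We do not reach this goal. Theorem \ref{thmB} is confined to quadratic $\omega$, to the central point, and to the field $\Q$.

The first two restrictions come from Proposition \ref{propfirst}, which needs the nonnegativity of central values. The proof of part (iii) works for any Dirichlet character, so the obstruction for general $\omega$ lies at the square levels. The third restriction comes from \cite{PY20,HPY25,You22}.

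\subsection{Outline of the Paper}
Part 1 concerns the dual moment. We bound the first moment of toric periods in \S\ref{sec2}, prove the large sieve in \S\ref{sec3}, and deduce Theorem \ref{thmA} in \S\ref{sec4}. In Part 2 we recall the reciprocity estimate of \cite{Yan26} and amplify it.

\subsection{Notation}
All $L$-functions are finite Euler products, and a superscript $S$ omits the factors at the places in $S$. Hecke eigenvalues $\lambda_\sigma(n)$ are normalized analytically. For an algebraic group $H$ over $\Q$ we put $[H]=H(\Q)\backslash H(\mathbb{A})$ and $H_v=H(\Q_v)$. The value of $\varepsilon>0$ may change from line to line, and implied constants depend only on $\varepsilon$.

\part{The Dual Moment}

\section{A First Moment of Toric Periods}\label{sec2}
Let $E$ be the quadratic field attached to $\omega$. It has absolute discriminant $D$. Write $\mathcal{O}$ for its ring of integers.

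\begin{prop}\label{propfirst}
Let $(N,D)=1$ and $H\geq1$. Then
\begin{equation}\label{first}
\int_{\substack{\sigma\in\mathcal{G}(N)\\ |\nu_\sigma|\leq H}}\big|L(1/2,\sigma)L(1/2,\sigma\times\omega)\big|\,d\sigma\ll (ND)^{\varepsilon}H^{3}\big(N+D^{\frac12}\big).
\end{equation}
\end{prop}

\subsection{Choice of the Quaternionic Data}\label{sec2.1}
Let $\Sigma$ be the set of primes that are inert in $E$ and divide $N$ to an odd power. Since $\sigma_\infty$ is a principal series and $(N,D)=1$, the root number of $L(s,\sigma)L(s,\sigma\times\omega)$ is $(-1)^{\#\Sigma}$. We may therefore assume that $\#\Sigma$ is even.

Let $B$ be the indefinite quaternion algebra ramified exactly at $\Sigma$. Fix an embedding $E\subset B$ and write $B=E\oplus E^{\perp}$, the decomposition being orthogonal for the reduced norm. Put $G=B^\times/\mathbb{G}_m$ and $T=E^\times/\mathbb{G}_m$.

Choose local orders $R_p\supset\mathcal{O}_p$ as follows.
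\begin{itemize}
\item For $p\nmid D$, let $R_p=\mathcal{O}_p\oplus\mathcal{O}_pj_p$, where $j_p\in E_p^{\perp}$ and $v_p(\nrd j_p)=v_p(N)$. Such an element exists by the definition of $\Sigma$. For almost all $p$ we take $j_p$ to be one fixed element of $E^\perp$. At a split prime, $R_p$ is the standard Eichler order of level $p^{v_p(N)}$ and $T_p$ is the diagonal torus.
\item For $p\mid D$, let $R_p=\operatorname{End}_{\Z_p}(\mathcal{O}_p)$.
\end{itemize}
Let $U_p$ be the image of $R_p^\times$ in $G_p$, and put $U=\prod_pU_p$. Identify $G_\infty$ with $\mathrm{PGL}_2(\mathbb{R})$ so that $T_\infty$ is the diagonal torus or the rotation group.

We fix Haar measures on these real groups once and for all. At finite places we impose $\Vol(U_p)=\Vol(T_p\cap U_p)=1$. The class number formula and the volume formula for quaternion orders give
\begin{equation}\label{volumes}
\Vol([T])\asymp D^{\frac12}L(1,\omega),\qquad \Vol([G])\ll N^{1+\varepsilon}.
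\end{equation}

\subsection{The Spectral Side}
Let $\sigma\in\mathcal{G}(N)$. A principal series with trivial central character has even conductor exponent. Hence $\sigma_p$ is square-integrable for $p\in\Sigma$, and $\sigma$ transfers to $G$. In particular, Eisenstein representations occur only when $B$ is split.

By \cite{Gro88,GP91}, the transfer contains a nonzero vector $\varphi_\sigma=\otimes_v\varphi_v$ fixed by $\mathrm{PO}_2(\mathbb{R})\times U$. We give it norm $1$. For Eisenstein series this refers to the norm on the induced representation that occurs in the spectral decomposition of $L^2([G])$. Put
\begin{align*}
P(\sigma):=\int_{[T]}\varphi_\sigma(t)\,dt.
\end{align*}

\begin{lemma}\label{lemperiod}
We have
\begin{align*}
|P(\sigma)|^2\gg \frac{(ND)^{-\varepsilon}D^{\frac12}}{N(1+|\nu_\sigma|)}\cdot\frac{|L(1/2,\sigma)L(1/2,\sigma\times\omega)|}{L(1,\sigma,\Ad)},
\end{align*}
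where $L(1,\sigma,\Ad)$ stands for $|L(1+2it,\mu^2)|^2$ in the Eisenstein case.
\end{lemma}

\begin{proof}
Let $S$ be the set of places dividing $ND\infty$. Waldspurger's formula \cite{Wal85} states that, with an absolute constant $c>0$,
\begin{equation}\label{wald}
|P(\sigma)|^2=c\,\frac{\Vol([T])}{\Vol([G])}\cdot\frac{\zeta^S(2)L^S(1/2,\sigma)L^S(1/2,\sigma\times\omega)}{L^S(1,\sigma,\Ad)L^S(1,\omega)}\prod_{v\in S}\alpha_v,
\end{equation}
where
\begin{align*}
\alpha_v:=\int_{T_v}\frac{\langle t\varphi_v,\varphi_v\rangle}{\langle\varphi_v,\varphi_v\rangle}\,dt.
\end{align*}

For Eisenstein series the period unfolds to an Euler product, because $T(\Q)$ acts simply transitively on $\mathbb{P}^1(\Q)$. This is Hecke's formula; see \cite{Wie85}. The local invariant inner products can be computed on the open orbit of $T_v$ in $\mathbb{P}^1(\Q_v)$. Thus \eqref{wald} holds in this case as well, with another absolute constant and with $|L^S(1+2it,\mu^2)|^2\operatorname{Res}_{s=1}\zeta^S(s)$ in place of $L^S(1,\sigma,\Ad)$.

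We estimate the local factors.
\begin{itemize}
\item If $p\mid N$ is inert, then $T_p\subset U_p$, so $\alpha_p=1$.
\item If $p\mid N$ is split, then $\varphi_p$ is the newvector $W$ in the Kirillov model, and
\begin{align*}
\alpha_p=\Big|\int W(y)\,d^\times y\Big|^2\Big/\int|W(y)|^2\,d^\times y\asymp1.
\end{align*}
\item If $p\mid D$, then $T_p\cap U_p$ has index $2$ in $T_p$. The other coset moves the vertex fixed by $U_p$ to a neighbour. Hence $\alpha_p=1+\lambda_\sigma(p)p^{1/2}/(p+1)\asymp1$.
\item If $E$ is imaginary, then $\alpha_\infty\asymp1$. If $E$ is real, the Kirillov model gives
\begin{align*}
\alpha_\infty\asymp\frac{|\Gamma(\frac14+\frac\nu2)\Gamma(\frac14-\frac\nu2)|^2}{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)}\asymp(1+|\nu|)^{-1}.
\end{align*}
\end{itemize}
Since $\vartheta<1/2$, all these constants are absolute, and every finite Euler factor at $S$ is $\asymp1$. The lemma follows from \eqref{volumes} and \eqref{wald}.
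\end{proof}

Let $\kappa$ be a smooth bi-$\mathrm{PO}_2(\mathbb{R})$-invariant probability density on $G_\infty$. We choose it to be $\ll H^2$ and supported within hyperbolic distance $c'/H$ of the origin. If $c'>0$ is small enough, its spherical transform is $\gg1$ for $|\nu|\leq H$. Put
\begin{align*}
f_\infty:=\kappa*\kappa^{*},\qquad f:=f_\infty\otimes\mathbf{1}_U.
\end{align*}
Then $0\leq f_\infty\ll H^2$, and $f_\infty$ is supported in a fixed compact set.

The operator on $L^2([G])$ defined by $f$ is positive semidefinite. We integrate the spectral expansion of its kernel over the compact set $[T]\times[T]$. Every term is nonnegative, so we may keep only those of the vectors $\varphi_\sigma$ with $|\nu_\sigma|\leq H$. By Lemma \ref{lemperiod}, the left-hand side of \eqref{first} is
\begin{equation}\label{spec}
\ll (ND)^{\varepsilon}\,\frac{HN}{D^{1/2}}\,I,\qquad I:=\int_{[T]}\int_{[T]}\sum_{\gamma\in G(\Q)}f(t_1^{-1}\gamma t_2)\,dt_1\,dt_2.
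\end{equation}

\subsection{The Geometric Side}
\begin{lemma}\label{lemgeom}
We have $I\ll (ND)^{\varepsilon}H^2\big(D^{\frac12}+D/N\big)$.
\end{lemma}

\begin{proof}
For $\gamma=\alpha+\beta$ with $\alpha\in E$ and $\beta\in E^\perp$, put
\begin{align*}
x(\gamma):=\frac{\nrd\beta}{\nrd\gamma},\qquad\text{so that}\qquad 1-x(\gamma)=\frac{\nrd\alpha}{\nrd\gamma}.
\end{align*}
We have $t_1^{-1}\gamma t_2=t_1^{-1}t_2\alpha+t_1^{-1}\overline{t_2}\beta$. Together with Hilbert's Theorem 90, this shows that $x$ is injective on $T(\Q)\backslash G(\Q)/T(\Q)$. It also shows that the stabilizer of $\gamma$ in $T\times T$ is trivial when $x\neq0,1$.

Each of the two cosets with $x\in\{0,1\}$ contributes
\begin{align*}
\Vol([T])\int_{T(\mathbb{A})}f(\gamma t)\,dt\ll D^{\frac12+\varepsilon}H^2,
\end{align*}
since $\{t\in T_p:\gamma t\in U_p\}$ is empty or a coset of $T_p\cap U_p$.

Every other coset contributes $\prod_vO_v(x)$, where
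\begin{align*}
O_v(x):=\int_{T_v}\int_{T_v}f_v(t_1^{-1}\gamma t_2)\,dt_1\,dt_2.
\end{align*}
Suppose that this product is nonzero.
\begin{itemize}
\item At $p\nmid D$, the shape of $R_p$ gives $x\in N\Z_p$.
\item At $p\mid D$, the $E$-component of an element of $R_p$ has integral trace against $\mathcal{O}_p$. It therefore lies in the inverse different, and $1-x\in D^{-1}\Z_p$.
\item At infinity, the support of $f_\infty$ gives $x\ll1$.
\end{itemize}
Consequently
\begin{equation}\label{support}
x=Nk/D,\qquad k\in\Z,\qquad 0<|k|\ll D/N,\qquad Nk\neq D.
\end{equation}

At inert primes $O_p\leq1$, and at ramified primes $O_p\leq4$. At a split prime, represent $t_1^{-1}\gamma t_2\in U_p$ by a matrix $\left(\begin{smallmatrix}a&b\\Nc&d\end{smallmatrix}\right)\in R_p^\times$. The valuations of $a,b,c,d$ are nonnegative and satisfy
\begin{align*}
v_p(ad)=v_p(1-x),\qquad v_p(bc)=v_p(x/N).
\end{align*}
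They determine $(t_1,t_2)$ modulo $(T_p\cap U_p)^2$. Hence
\begin{align*}
O_p(x)\leq\big(1+v_p(D-Nk)\big)\big(1+v_p(k)\big).
\end{align*}

If $E$ is real, the same argument with $\log|a|$ and $\log|b|$ in place of valuations gives
\begin{align*}
O_\infty(x)\ll H^2\big(1+\big|\log|x|\big|\big)\big(1+\big|\log|1-x|\big|\big)\ll H^2D^\varepsilon.
\end{align*}
If $E$ is imaginary, then $O_\infty(x)\ll H^2$. By the divisor bound, each $k$ in \eqref{support} contributes $\ll H^2D^\varepsilon$, and the lemma follows.
\end{proof}

Proposition \ref{propfirst} follows from \eqref{spec} and Lemma \ref{lemgeom}.

\section{A Large Sieve at Squarefree Levels}\label{sec3}
Throughout this section, $N$ runs over squarefree integers. We use the following theorem of Young \cite[Theorem 1.3]{You22}. Let $Q,Y\geq1$, and let $b(c/d)$ be complex numbers indexed by the nonzero rationals $c/d$ in lowest terms with $|cd|\leq Y$. Then
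\begin{equation}\label{young}
\sum_{r\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod r}\Big|\sum_{c/d}b(c/d)\chi(c)\overline{\chi}(d)\Big|^2\ll (Q^2+Y)^{1+\varepsilon}\sum_{c/d}|b(c/d)|^2,
\end{equation}
where the star restricts the sum to primitive characters.

\subsection{Projective Lines}
For a finitely supported function $b$ on $\mathbb{P}^1(\Q)$, let $b_N$ be the function on $\mathbb{P}^1(\Z/N\Z)$ obtained by summing $b$ over residue classes. Let $V_p$ be the space of functions of mean zero on $\mathbb{P}^1(\mathbb{F}_p)$. Let $b_N^{\mathrm{new}}$ be the orthogonal projection of $b_N$ to $\bigotimes_{p\mid N}V_p$. Norms are taken with respect to counting measure.

\begin{lemma}\label{lemproj}
Let $Q\geq1$ and $Y>0$. Suppose that $b$ is supported on points $(c:d)$ with $c,d$ coprime and $|cd|\leq Y$. Then
\begin{align*}
\sum_{N\leq Q}N\|b_N^{\mathrm{new}}\|^2\ll(Q^2+Y)^{1+\varepsilon}\|b\|^2.
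\end{align*}
\end{lemma}

\begin{proof}
The two points with $cd=0$ contribute $\ll Q^2\|b\|^2$, so we discard them. An orthogonal basis of $V_p$ consists of the nontrivial characters of $\mathbb{F}_p^\times$, extended by zero, and the two functions
\begin{align*}
\delta_0-\delta_\infty,\qquad \delta_0+\delta_\infty-\tfrac{2}{p-1}\mathbf{1}_{\mathbb{F}_p^\times}.
\end{align*}
Thus every function $u$ on $\mathbb{P}^1(\mathbb{F}_p)$ satisfies
\begin{align*}
p\|u^{\mathrm{new}}\|^2\ll\sum_{\chi\neq\mathbf{1}}\Big|\sum_xu(x)\chi(x)\Big|^2+p|u(0)|^2+p|u(\infty)|^2+\frac1p\Big|\sum_xu(x)\Big|^2.
\end{align*}
Inequalities between positive semidefinite Hermitian forms are preserved by tensor products. Therefore
\begin{align*}
N\|b_N^{\mathrm{new}}\|^2\ll N^\varepsilon\sum_{N=rsek}\frac{se}{k}\ \sideset{}{^*}\sum_{\chi\bmod r}\Big|\sum_{s\mid c,\ e\mid d}b(c/d)\chi(c)\overline{\chi}(d)\Big|^2.
\end{align*}
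Fix $s,e,k$ and write $c=sc'$ and $d=ed'$. Applying \eqref{young} to the rationals $c'/d'$, we bound the sum over $r$ by
\begin{align*}
(Q+Y)^\varepsilon\,\frac{se}{k}\Big(\frac{Q^2}{(sek)^2}+\frac{Y}{se}\Big)\sum_{s\mid c,\ e\mid d}|b(c/d)|^2\ll\frac{(Q^2+Y)^{1+\varepsilon}}{k}\sum_{s\mid c,\ e\mid d}|b(c/d)|^2.
\end{align*}
It remains to sum over $k\leq Q$, and over $s$ and $e$ by the divisor bound.
\end{proof}

\subsection{Cusp Forms}
Let $\mathcal{G}_0(N)$ be the cuspidal part of $\mathcal{G}(N)$.

\begin{lemma}\label{lemsieve}
For $Q,M\geq1$ and complex numbers $a_n$,
\begin{align*}
\sum_{N\leq Q}\ \sum_{\sigma\in\mathcal{G}_0(N)}\frac{e^{-\frac{\pi}{3}|\nu_\sigma|}}{L(1,\sigma,\Ad)}\Big|\sum_{n\leq M}a_n\lambda_\sigma(n)\Big|^2\ll(Q^2+M)^{1+\varepsilon}\sum_{n\leq M}|a_n|^2.
\end{align*}
\end{lemma}

\begin{proof}
By a dyadic decomposition, we may assume that $a_n$ is supported on $M/2<n\leq M$. Let
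\begin{align*}
g_\sigma(z)=\rho_\sigma\sqrt{y}\sum_{n\neq0}\lambda_\sigma(|n|)K_\nu(2\pi|n|y)e^{2\pi inx}
\end{align*}
be the newform of norm $1$ in $L^2(\Gamma_0(N)\backslash\mathbb{H},\,y^{-2}dx\,dy)$. The Rankin--Selberg formula gives $|\rho_\sigma|^2\gg N^{-1-\varepsilon}\cos(\pi\nu)/L(1,\sigma,\Ad)$. Put
\begin{align*}
F(z):=\sum_na_n\,n\,y^{\frac32}e^{-\pi ny}e^{2\pi inx},\qquad
\langle F,g\rangle:=\int_0^\infty\!\!\int_0^1F\,\overline{g}\ \frac{dx\,dy}{y^2}.
\end{align*}
The Laplace transform of $K_\nu$ \cite[6.611.3]{GR15} gives
\begin{align*}
\langle F,g_\sigma\rangle=\overline{\rho_\sigma}\,\frac{\sin(\pi\nu/3)}{\sqrt3\,\sin(\pi\nu)}\sum_na_n\lambda_\sigma(n).
\end{align*}
Hence the left-hand side in the lemma is $\ll Q^\varepsilon\Lambda(F)^2$, where $\Lambda$ is the seminorm defined by
\begin{align*}
\Lambda(F)^2:=\sum_{N\leq Q}N\sum_{\sigma\in\mathcal{G}_0(N)}|\langle F,g_\sigma\rangle|^2.
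\end{align*}

For $Y\in2^{\Z}$, let $F_Y$ be the restriction of $F$ to $1/Y\leq y<2/Y$. Let $\mathcal{D}$ be the standard fundamental domain for $\Gamma=\mathrm{SL}_2(\Z)$. Identify $\Gamma_\infty\backslash\Gamma$ with $\mathbb{P}^1(\Q)$, and $\Gamma_0(N)\backslash\Gamma$ with $\mathbb{P}^1(\Z/N\Z)$, by means of the bottom row $(c,d)$. For $z\in\mathcal{D}$ put $b^z(\gamma):=F_Y(\gamma z)$. Then
\begin{align*}
\langle F_Y,g_\sigma\rangle=\int_{\mathcal{D}}\ \sum_{\gamma\in\Gamma_0(N)\backslash\Gamma}(b^z)_N(\gamma)\,\overline{g_\sigma(\gamma z)}\ \frac{dx\,dy}{y^2}.
\end{align*}

For $z\in\mathcal{D}$ we have
\begin{align*}
|cz+d|^2\geq c^2|z|^2-|cd|+d^2\geq|cd|\,y,
\end{align*}
so $b^z$ is supported on $|cd|\leq Y$. The trace of a newform to level $N/p$ vanishes for each $p\mid N$. Hence the function $\gamma\mapsto g_\sigma(\gamma z)$ lies in $\bigotimes_{p\mid N}V_p$, and we may replace $(b^z)_N$ by its new part. Bessel's inequality at each level, followed by Lemma \ref{lemproj}, gives
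\begin{align*}
\Lambda(F_Y)^2\leq\int_{\mathcal{D}}\ \sum_{N\leq Q}N\|(b^z)_N^{\mathrm{new}}\|^2\ \frac{dx\,dy}{y^2}\ll(Q^2+Y)^{1+\varepsilon}\langle F_Y,F_Y\rangle.
\end{align*}
By Parseval's identity,
\begin{align*}
\langle F_Y,F_Y\rangle\ll(M/Y)^2e^{-\pi M/Y}\sum_n|a_n|^2.
\end{align*}
The lemma now follows from $\Lambda(F)\leq\sum_Y\Lambda(F_Y)$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

\subsection{General Levels}
For $\sigma\in\mathcal{G}(N)$, the convexity bound gives
\begin{align*}
|L(1/2,\sigma)|^2\ll N^{\frac12+\varepsilon}(1+|\nu_\sigma|)^{2}.
\end{align*}
We apply Proposition \ref{propfirst} to the other two $L$-values, in dyadic ranges of $|\nu_\sigma|$. The exponential weight absorbs all powers of $H$. Summing over $N\mid n$ proves (i).

\subsection{Square Levels}
Let $n=p_1^2p_2^2$ be as in (ii). By the same argument, it suffices to show that
\begin{equation}\label{weyl}
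L(1/2,\sigma)\ll n^{\frac16+\varepsilon}(1+|\nu_\sigma|),\qquad \sigma\in\mathcal{G}(N),\quad N\mid n.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose that $\sigma$ is cuspidal and $N=n$. By \cite[Corollary 1.2]{HPY25}, we have $L(1/2,\sigma)\ll C(\sigma)^{1/6+\varepsilon}$ for every cuspidal representation of $\mathrm{PGL}_2/\Q$ whose conductor is an odd square.
\item Suppose that $\sigma$ is cuspidal and $N\neq n$, so that $N\ll n^{3/4}$. For trivial central character, \cite[Corollary 1.7]{Yan26} states that
\begin{equation}\label{fixed}
L(1/2,\sigma)\ll C(\sigma)^{\frac5{24}+\frac{\vartheta}{12}+\varepsilon}.
\end{equation}
This suffices, because $\frac5{24}+\frac{7}{768}<\frac29$.
\item Suppose that $\sigma=\mu|\cdot|^{it}\boxplus\overline{\mu}|\cdot|^{-it}$. Then $L(1/2,\sigma)=|L(1/2+it,\mu)|^2$, and the conductor $r$ of $\mu$ divides $p_1p_2$. For cube-free $r$, we have $L(1/2+it,\mu)\ll(r(1+|t|))^{1/6+\varepsilon}$ by \cite{PY20}.
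\end{itemize}
This proves \eqref{weyl}, and hence (ii).

\subsection{Squarefree Levels}
The only squarefree level with an Eisenstein contribution is $N=1$. By convexity, that contribution is $\ll D^{1/2+\varepsilon}$. By convexity and the Weyl law, we may also discard the cuspidal $\sigma$ with $|\nu_\sigma|>(QD)^\varepsilon$.

Let $\chi\in\{\mathbf{1},\omega\}$ have conductor $D_\chi$, and put $M_\chi=(QD)^{\varepsilon}Q^{1/2}D_\chi$. For the remaining $\sigma$, the approximate functional equation \cite[Theorem 5.3]{IK04} and Mellin inversion give
\begin{align*}
L(1/2,\sigma\times\chi)\ll1+(QD)^\varepsilon\int_{\mathbb{R}}\Big|\sum_{n\leq M_\chi}\frac{\lambda_\sigma(n)\chi(n)}{n^{1/2+\varepsilon+it}}\Big|\,e^{-|t|}\,dt.
\end{align*}
Write $\sum^{\flat}$ for the sum over these $\sigma$ and over squarefree $N\leq Q$ coprime to $D$, with the weight of Lemma \ref{lemsieve}. That lemma gives
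\begin{equation}\label{second}
\sideset{}{^\flat}\sum|L(1/2,\sigma\times\omega)|^2\ll(QD)^\varepsilon\big(Q^2+Q^{\frac12}D\big).
\end{equation}

Now let $M=M_{\mathbf{1}}$. Two applications of the Hecke relation give
\begin{align*}
\Big(\sum_{n\leq M}\frac{\lambda_\sigma(n)}{n^{s}}\Big)^3=\sum_{\substack{d,e\leq M\\(de,N)=1}}\frac{1}{(de)^{2s}}\sum_{n\leq M^3}\frac{b_{d,e}(n)\lambda_\sigma(n)}{n^{s}},
\end{align*}
where the coefficients $b_{d,e}(n)\ll M^\varepsilon$ do not depend on $\sigma$ or $N$. For $\operatorname{Re}s>1/2$ we apply Minkowski's inequality in $d$ and $e$, drop the coprimality condition, and use Lemma \ref{lemsieve}. Since $M^3\ll(QD)^\varepsilon Q^2$, we obtain
\begin{equation}\label{sixth}
\sideset{}{^\flat}\sum|L(1/2,\sigma)|^6\ll(QD)^\varepsilon Q^2.
\end{equation}
Part (iii) follows from \eqref{second}, \eqref{sixth} and the Cauchy--Schwarz inequality. \qed

\part{Subconvexity}

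\section{Proof of the Main Theorem}\label{sec5}
Let $\pi$ be as in Theorem \ref{thmB}, and let $q$ be its arithmetic conductor. Put
\begin{align*}
C:=C(\pi),\qquad X:=C^{\frac12-\vartheta}D^{\vartheta}.
\end{align*}
Since $D\mid q$, we have $D\ll C$. In this notation, \eqref{hybrid} is equivalent to
\begin{equation}\label{goal}
|L(1/2,\pi)|^4\ll C^{1+\varepsilon}\big(X^{-\frac3{13}}+D^{\frac5{12}}X^{-1}\big).
\end{equation}
For $\omega=\mathbf{1}$ this follows from \eqref{fixed}. We assume from now on that $\omega\neq\mathbf{1}$.

\subsection{The Twisted Fourth Moment}
We use symmetric spectral reciprocity in the following form.

\begin{prop}[Yang]\label{propyang}
There is a positive measure $\mathsf{m}$ on the cuspidal and unitary Eisenstein representations $\tau$ with central character $\omega$ and level dividing $q$, with the following two properties. First,
\begin{equation}\label{atom}
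\mathsf{m}(\{\pi\})\gg C^{-1-\varepsilon}|L(1/2,\pi)|^4.
\end{equation}
Second, for $(n,q)=1$,
\begin{equation}\label{twisted}
J(n):=\int\lambda_\tau(n)\,d\mathsf{m}(\tau)\ll(Cn)^\varepsilon\Big(\frac1{n^{1/2}}+\frac{n^{1/2}}{X}+\frac{\mathcal{M}(n)}{n^{1/2}X}\Big).
\end{equation}
\end{prop}

\begin{proof}
We translate from the notation of \cite{Yan26}. Take the test data of \S10.4 there, for which $q\mathbf{C}_\infty=C^{1+O(\varepsilon)}$. By Corollary 5.2 there,
\begin{align*}
q^{-1}\mathcal{J}^{\heartsuit}_{\mathrm{Spec}}(\mathbf{0},\mathfrak{X}_n)=\int\overline{\lambda^{*}_\tau(n)}\,d\mathsf{m}(\tau)
\end{align*}
for a positive measure $\mathsf{m}$ that does not depend on $n$. Lemma 5.4 there gives \eqref{atom}.

The first display in the proof of Theorem 10.3 there bounds $\mathcal{J}^{\heartsuit}_{\mathrm{Spec}}(\mathbf{0},\mathfrak{X}_n)$, up to a factor $(Cn)^\varepsilon$, by
\begin{align*}
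qn^{-\frac12}+n^{\frac12}D^{\frac12}\mathbf{C}_\infty^{-1}+q^{\frac12}n^{-\frac12}\mathbf{C}_\infty^{\vartheta-\frac12}(\mathcal{I}_1+\mathcal{I}_2).
\end{align*}
Here $\mathcal{I}_1$ and $\mathcal{I}_2$ are the cuspidal and Eisenstein dual moments. By their definition, $\mathcal{I}_1+\mathcal{I}_2\ll(q/D)^{\vartheta+\varepsilon}\mathcal{M}(n)$. Since $D^{1/2}/C\ll X^{-1}$, this proves \eqref{twisted} with $\lambda_\tau^{*}$ in place of $\lambda_\tau$. Finally,
\begin{align*}
\lambda_\tau(n)=\sum_{d^2\mid n}\frac{\omega(d)}{d}\lambda_\tau^{*}(n/d^2)\qquad\text{and}\qquad\mathcal{M}(n/d^2)\leq\mathcal{M}(n),
\end{align*}
so the same bound holds for $\lambda_\tau$.
\end{proof}

\subsection{Amplification}
Set
\begin{align*}
\ell:=\max\big\{X^{\frac{12}{13}},D^{\frac12}\big\},\qquad L:=\ell^{\frac14}.
\end{align*}
Then $L$ lies between two fixed positive powers of $C$. We may assume that $C$ is large. The set $\mathcal{P}$ of primes in $(L,2L]$ not dividing $2q$ then has $\gg L/\log L$ elements.

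As in \cite{DFI94}, we use the relation $\lambda_\pi(p)^2-\lambda_\pi(p^2)=\omega(p)$. It gives a subset $\mathcal{P}_0$, containing at least half of $\mathcal{P}$, for which one of the following holds.
\begin{itemize}
\item[(I)] $|\lambda_\pi(p^2)|\geq1/2$ for all $p\in\mathcal{P}_0$. In this case put $\mathcal{A}=\{p^2:\ p\in\mathcal{P}_0\}$.
\item[(II)] $|\lambda_\pi(p)|^2\geq1/2$ for all $p\in\mathcal{P}_0$. In this case put $\mathcal{A}=\{pp':\ p,p'\in\mathcal{P}_0,\ p<p'\}$.
\end{itemize}
In both cases, every $a\in\mathcal{A}$ satisfies $a\asymp L^2$ and $|\lambda_\pi(a)|\geq1/2$.

Choose $x_a$ of modulus $1$ with $x_a\lambda_\pi(a)>0$, and integrate $|\sum_{a}x_a\lambda_\tau(a)|^2$ against $\mathsf{m}$. Positivity and the Hecke relations give
\begin{equation}\label{amp}
\mathsf{m}(\{\pi\})\ll\frac1{(\#\mathcal{A})^2}\sum_{a,b\in\mathcal{A}}\ \sum_{d\mid(a,b)}|J(ab/d^2)|.
\end{equation}

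The pairs with $(a,b)>1$ form a proportion $\ll L^{-1+\varepsilon}$ of all pairs. For these we use \eqref{twisted} and Theorem \ref{thmA}(i). Their contribution to \eqref{amp} is
\begin{equation}\label{diag}
\ll C^\varepsilon\ell^{-\frac14}\Big(1+\frac{\ell+D^{1/2}}{X}\Big).
\end{equation}

For the coprime pairs we have $ab\asymp\ell$, and we claim that
\begin{equation}\label{claim}
\frac1{(\#\mathcal{A})^2}\sum_{(a,b)=1}\mathcal{M}(ab)\ll C^\varepsilon\ell^{\frac13}\big(\ell+D^{\frac12}\big).
\end{equation}
In case (I) this is Theorem \ref{thmA}(ii). In case (II), $ab$ is a product of four distinct primes of $\mathcal{P}_0$. An integer $N$ with $j$ prime factors divides $ab$ for $\ll L^{4-j}$ pairs $(a,b)$. By Theorem \ref{thmA}(iii), the left-hand side of \eqref{claim} is therefore
\begin{align*}
\ll C^\varepsilon\sum_{j=0}^4L^{-j}\big(L^{2j}+L^{\frac{5j}{4}}D^{\frac12}\big)\ll C^\varepsilon\big(\ell+\ell^{\frac14}D^{\frac12}\big),
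\end{align*}
which proves the claim.

Combining \eqref{atom}--\eqref{claim}, we obtain
\begin{equation}\label{final}
|L(1/2,\pi)|^4\ll C^{1+\varepsilon}\Big(\ell^{-\frac14}+\frac{\ell+D^{1/2}}{\ell^{1/6}X}\Big).
\end{equation}

\subsection{Proofs of Theorem \ref{thmB} and Corollary \ref{cor}}
By the choice of $\ell$, we have $\ell^{-1/4}\leq X^{-3/13}$ and
\begin{align*}
\frac{\ell+D^{1/2}}{\ell^{1/6}X}\leq\frac{2\ell^{5/6}}{X}\leq2X^{-\frac3{13}}+2D^{\frac5{12}}X^{-1}.
\end{align*}
Thus \eqref{final} implies \eqref{goal}, which proves Theorem \ref{thmB}.

For the corollary, note that
\begin{align*}
\frac{23}{104}+\frac{3\vartheta}{52}\leq\frac{757}{3328}<\frac{11}{48}.
\end{align*}
So the first term of \eqref{hybrid} is $\ll C^{11/48+\varepsilon}$. In the second term the exponent of $D$ is positive, and the exponents of $C$ and $D$ add up to $11/48+\varepsilon$. Since $D\ll C$, this proves \eqref{uniform}. \qed

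\end{document}
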